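# A short proof of the subleading order of the two-dimensional cover time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belius and Kistler proved that Brownian motion on the unit torus comes within distance $\varepsilon$ of every point at time $\frac1\pi L\,(2L-(1+o(1))\log L)$, where $L=\log(1/\varepsilon)$. We give a short proof that uses only classical stochastic calculus.

## 1. Introduction

Let $W$ be standard Brownian motion on $\mathbb T=\mathbb R^2/\mathbb Z^2$, started at an arbitrary point $w$. Write $|x-y|$ for the distance on $\mathbb T$, and set
$$H_x=\inf\{t:|W_t-x|\le\varepsilon\},\qquad \mathcal C_\varepsilon=\sup_{x\in\mathbb T}H_x,\qquad L=\log(1/\varepsilon).$$

**Theorem.** There is an absolute constant $C$ such that, with probability tending to 1 as $\varepsilon\to0$,
$$\Big|\sqrt{2\pi\,\mathcal C_\varepsilon}-\big(2L-\tfrac12\log L\big)\Big|\le C(\log L)^{3/4}.$$

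Squaring gives, for every $s>0$ and every starting point,
$$\mathbb P\Big(2L-(1+s)\log L\le \frac{\mathcal C_\varepsilon}{L/\pi}\le 2L-(1-s)\log L\Big)\to1 .$$
This is the main theorem of Belius and Kistler [BK, Theorem 3.1].

### Previous work

The leading order is due to Dembo, Peres, Rosen and Zeitouni [DPRZ], and the second order to [BK]. Abe [A] obtained the second order for the discrete torus. Belius, Rosen and Zeitouni sharpened the underlying Galton–Watson barrier estimates [BRZ1] and proved tightness on the sphere [BRZ2].

Recently Dembo, Rosen and Zeitouni [DRZ] showed that $\sqrt{2\pi\mathcal C_\varepsilon}-(2L-\frac12\log L)$ converges in law. Limit laws for random walk appear in preprints of Louidor and Saglietti [LS] and Zhou [Zo].

The result of [DRZ] is stronger than the theorem above, and we do not recover it. To my knowledge, [BK] and [DRZ] are the only existing proofs of the second order on $\mathbb T$. Both count excursions between circles, and both need barrier estimates for these counts, concentration of excursion times, and an approximate decoupling of excursions.

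### What is new

The contribution is the proof. Three devices replace the technical parts of [BK].

1. **Each point is observed at its own hitting time.** At time $H_x$, the square roots of the local times of the circles around $x$, read outwards, are exactly the modulus of a planar Brownian motion. The barrier estimates then reduce to the reflection principle (Lemma 4). No conditioned Galton–Watson process or change of Bessel dimension is needed. This replaces [BK, §7 and the appendix].

2. **Decoupling is exact.** By Knight's theorem, the radial motions in disjoint annuli are independent, even when one annulus surrounds the others (Lemma 1). The two-point estimate then follows from monotonicity and the triangle inequality. This replaces [BK, §6].

3. **One supermartingale compares all clocks.** Lemma 2 relates local time to real time at all points and scales. It supplies both the a priori barrier of [BK, §4] and the concentration result of [BK, §8].

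The outer scheme is that of [BK], which follows Bramson [Br] and [DPRZ]. It consists of union bounds over nets, a first moment with a barrier, and a second moment with a curved barrier and a slowly shrinking top scale. Independence for disjoint discs is also used in [BK].

Local times of circles were used by Bass, Burdzy and Khoshnevisan [BBK], and their Bessel description by Jego [J]. Zhai [Za] used the first Ray–Knight theorem for cover times of graphs. Lemma 2 is an analogue of a local time inequality of Kahn, Kim, Lovász and Vu [KKLV]. Curving a barrier by a Cameron–Martin shift follows Aurzada and Dereich [AD].

### Classical tools

Throughout, $B$ is a standard planar Brownian motion from $0$, so that $\mathbb P(|B_m|\ge v)=e^{-v^2/2m}$ for $v\geq 0$. Besides the Itô–Tanaka, occupation time and Cameron–Martin formulas, we use the following facts.

**Knight's theorem** [RY, V.1.9]. Let $M^1,\dots,M^d$ be continuous local martingales from $0$, with $\langle M^i\rangle_\infty=\infty$ and $\langle M^i,M^j\rangle=0$ for $i\ne j$. Then $M^i_t=\gamma^i(\langle M^i\rangle_t)$ for independent linear Brownian motions $\gamma^i$.

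**Skorokhod reflection** (see [KLRS]). Let $y$ be a continuous path starting in $[i,j]$. There is a unique $[i,j]$-valued path $y+k^--k^+$, where $k^-$ and $k^+$ are continuous, nondecreasing, start at $0$, and grow only when this path is at $i$ and at $j$ respectively. By uniqueness, reflection commutes with continuous nondecreasing time changes.

**Ray–Knight theorems** [RY, XI.2.2, XI.2.3 and XI.1.2]. Let $\xi$ be Brownian motion reflected in $[i,j]$ and started at $j$. Let $\lambda_s(u)$, $u\in[i,j]$, be its continuous occupation density at time $s$. For $a\ge0$ put
$$\tau(a)=\inf\{s:\lambda_s(i)>a^2\},\qquad \Phi_u(a)=\sqrt{\lambda_{\tau(a)}(u)} .$$
Then $\tau(0)$ is a.s. the hitting time of $i$, and
$$(\Phi_u(a))_{i\le u\le j}\overset{d}{=}\big(|(a,0)+B_{u-i}|\big)_{i\le u\le j}.\tag{1}$$
Indeed, $\xi$ is a linear Brownian motion with its time outside $[i,j]$ deleted. The local times gained before hitting $i$ form a squared Bessel process of dimension 2 from $0$. Those gained afterwards form an independent one of dimension 0 from $a^2$. Their sum has dimension 2 and starts from $a^2$.

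**Reflection principle.** For a linear Brownian bridge $\beta$ from $0$ to $0$ of length $m$, and $a>0$, $h\ge0$,
$$\mathbb P\big(\beta_u\ge-a-hu/m\ \text{ for all }u\le m\big)=1-e^{-2a(a+h)/m}.\tag{2}$$

### Conventions and a first reduction

The letters $c,C$ denote positive absolute constants, and $L$ is always large. Set
$$r_u=\varepsilon e^u,\qquad n_0=\lfloor L\rfloor-2,\qquad K=6\sqrt{\log L}.$$
Note that $r_{n_0}\le e^{-2}$.

Let $F\subset\mathbb T$ be a maximal set of points at mutual distances at least $6\varepsilon$. Then $ce^{2L}\le|F|\le Ce^{2L}$. Put $H^*_\varepsilon=\max_{x\in F}H_x$. Every point of $\mathbb T$ is within $6\varepsilon$ of $F$, so
$$H^*_\varepsilon\le\mathcal C_\varepsilon\le H^*_{\varepsilon/7}.$$
It therefore suffices to prove the theorem for $H^*_\varepsilon$.

## 2. Local times of circles

For $x\in\mathbb T$ let $V^x_t=\log(|W_t-x|/\varepsilon)$. While $0<|W_t-x|<1/2$, Itô's formula gives
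$$dV^x_t=\frac{(W_t-x)\cdot dW_t}{|W_t-x|^2}.$$
For $u\in[0,n_0]$, let $\ell^x_t(u)$ be the local time of $V^x$ at level $u$, that is, its occupation density with respect to $d\langle V^x\rangle$. Formally, one first truncates $V^x$ smoothly outside $[-1,n_0+\frac12]$, which makes it a smooth function of $W$. The local time is jointly continuous in $(t,u)$.

For $0\le i<j\le n_0$, define the annulus and its martingale by
$$A=A(x;i,j)=\{z:r_i<|z-x|<r_j\},\qquad M^A_t=\int_0^t\mathbf 1_A(W_s)\,dV^x_s .$$

**Lemma 1.** To each annulus $A=A(x;i,j)$ one can attach a Brownian motion $\xi^A$ reflected in $[i,j]$, with occupation density $\lambda^A$, such that
$$(V^x_t\vee i)\wedge j=\xi^A(\langle M^A\rangle_t),\qquad \ell^x_t(u)=\lambda^A_{\langle M^A\rangle_t}(u)\quad(i\le u\le j).$$
For pairwise disjoint annuli, with arbitrary centres, the processes $\xi^A$ are independent.

*Proof.* By recurrence, $\langle M^A\rangle_\infty=\infty$. The martingales of disjoint annuli have zero covariation. Knight's theorem therefore gives $M^A_t=\gamma^A(\langle M^A\rangle_t)$, with the $\gamma^A$ independent for disjoint annuli.

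By Tanaka's formula, $U_t=(V^x_t\vee i)\wedge j$ satisfies
$$U_t=U_0+M^A_t+\tfrac12\ell^x_t(i)-\tfrac12\ell^x_t(j).$$
So $U$ is the Skorokhod reflection of $U_0+M^A$, and $U_0$ is deterministic. Let $\xi^A$ be the reflection of $U_0+\gamma^A$. The first identity holds because reflection commutes with time change. The second follows from the occupation time formula and continuity in $u$. ∎

Write $\Phi^A$ for the process $\Phi$ built from $\xi^A$. Define the **profile** of $x$ by
$$R^x_u=\sqrt{\ell^x_{H_x}(u)} .$$
Fix $n\le n_0$ and suppose that $|w-x|\ge r_n$. Lemma 1 has two consequences.

**(P1)** For $0<m\le n$, the process $(R^x_u)_{u\le m}$ is a function of $\xi^{A(x;0,m)}$ and has the law of $(|B_u|)_{u\le m}$.

Indeed, $\xi^{A(x;0,m)}$ starts at $m$, and the time change maps $H_x$ to its hitting time of $0$. So this is (1) with $a=0$.

**(P2)** If $A=A(x;i,n)$ and $R^x_i\le a$, then $R^x_u\le\Phi^A_u(a)$ for all $u\in[i,n]$.

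Indeed, at $s=\langle M^A\rangle_{H_x}$ we have $\lambda^A_s(i)\le a^2$, so $s\le\tau(a)$. This argument is pathwise, so $a$ may be random.

If instead $|w-x|<r_n$, then $\xi^{A(x;0,n)}$ starts below $n$. A motion started at $n$ passes through that starting level on its way to $0$. By the strong Markov property we obtain:

**(P3)** For every $x$, the process $(R^x_u)_{u\le n}$ is stochastically dominated by $(|B_u|)_{u\le n}$.

## 3. Comparing clocks

**Lemma 2.** Let $X,Y$ be continuous nondecreasing adapted processes from $0$. Let $g:\mathbb T\to\mathbb R$ be continuous, with $\max g-\min g\le D$. Suppose that $g(W_t)-\frac12(X_t-Y_t)$ is a local martingale. Then for all $t\ge0$, $b\in\mathbb R$ and $\theta>0$,
$$\mathbb P\big(\sqrt{X_t}\le b,\ \sqrt{Y_t}\ge b+1+\theta\big)\le(1+\theta)\,e^{-\theta^2/2D}.$$
The same holds with $X$ and $Y$ exchanged.

*Proof.* We may assume $b\ge0$. Put $p=b+1$, $q=p+\theta$ and $\kappa=\theta/D$. Define
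$$\phi_t=p+\kappa\,(g(W_t)-\min g)\in[p,q],\qquad S_t=\exp\Big(\frac\kappa2\Big(\frac{Y_t}q-\frac{X_t}p\Big)\Big).$$
The finite variation part of $d(\phi_tS_t)$ is
$$\frac\kappa2\,S_t\Big[\Big(1-\frac{\phi_t}p\Big)dX_t+\Big(\frac{\phi_t}q-1\Big)dY_t\Big]\le0 .$$
So $\phi S$ is a positive supermartingale, and $\mathbb ES_t\le q/p\le1+\theta$. On the event in question, $S_t\ge e^{\kappa(q-p)/2}=e^{\theta^2/2D}$. Markov's inequality gives the bound. To exchange $X$ and $Y$, replace $g$ by $-g$. ∎

**Proposition 3.** There is a constant $C_0$ with the following property. For each deterministic $t\ge0$, with probability at least $1-C/L$,
$$\Big|\sqrt{\ell^x_t(j)}-\sqrt{2\pi t}\Big|\le2\sqrt{k\,(k+C_0\log L)},\qquad k=L-j,\tag{3}$$
simultaneously for all $x\in F$ and all integers $0\le j\le n_0$.

*Proof.* Let $G$ be the Green function of $\mathbb T$, normalised by $\Delta G=2\pi(\delta_0-1)$. It is smooth away from $0$, and $G(z)-\log|z|$ is smooth on $\{|z|<1/2\}$. Fix $j$, so that $r_j=e^{-k}$, and put
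$$g_x(z)=G(z-x)+\log^+\frac{r_j}{|z-x|}.$$
For $|z-x|<1/2$, this is $\log(|z-x|\vee r_j)$ plus a smooth function with Laplacian $-2\pi$. For $|z-x|>r_j$, it is itself smooth with Laplacian $-2\pi$. By the Itô–Tanaka formula,
$$g_x(W_t)-\tfrac12\big(\ell^x_t(j)-2\pi t\big)\quad\text{is a local martingale.}$$
Moreover $\max g_x-\min g_x\le k+C_1$ for a constant $C_1$. Since $g_0$ is $(C/r_j)$-Lipschitz, we also have $\|g_x-g_y\|_\infty\le C|x-y|/r_j$.

Let $d_x$ denote the left side of (3), and define $\theta>0$ by
$$\theta^2=2(k+C_1)(2k+7\log L).$$
Choose a net $F_j$ of at most $Ce^{2k}L^4$ points such that every point of $\mathbb T$ is within $r_j/L^2$ of $F_j$. For $y\in F_j$, Lemma 2 applied to $g_y$ gives
$$\mathbb P(d_y\ge\theta+1)\le2(1+\theta)e^{-2k}L^{-7}\le Ce^{-2k}L^{-6}.$$
For $x\in F$, let $y$ be a nearest point of $F_j$. Apply Lemma 2 to $g_x-g_y$ and the clocks $\ell^x(j),\ell^y(j)$, with $D=C/L^2$ and with $1$ in place of $\theta$. This gives
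$$\mathbb P(d_y<\theta+1,\ d_x\ge\theta+3)\le4e^{-cL^2}.$$

Sum the first bound over $y\in F_j$, the second over $x\in F$, and both over $j$. With probability at least $1-C/L$, we get $d_x\le\theta+3$ for all $x$ and $j$. Finally, $(\theta+3)^2\le4k^2+Ck\log L$ because $k\ge2$. ∎

## 4. Barrier estimates for planar Brownian motion

Let $\rho\in[\frac32,2]$, and let $n$ be an integer with $2\le n\le L$. Put
$$f(u)=\big(1+\min(u,n-u)\big)^{1/3}-1,\qquad 0\le u\le n.$$
Call a path $R$ **good** if
$$R_i\ge\rho i+f(i)-1\quad\text{and}\quad R_i\le R_{i-1}+2K\qquad\text{for }i=1,\dots,n.$$

**Lemma 4.**

(a) For every integer $1\le m\le L$, and all $a\ge0$ and $b\in\mathbb R$,
$$\mathbb P\big(|B_i|\ge\rho i-a\text{ for }i=1,\dots,m;\ |B_m|\ge\rho m+b\big)\le C\,\frac{(a+|b|+\log L)^2}{m}\,e^{-\rho^2m/2-\rho b}.$$

(b) $\ \mathbb P(|B|\text{ is good})\ge c\,n^{-1}e^{-\rho^2n/2-K}$.

*Proof.* Given $|B_m|=v$, rotation invariance lets us write
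$$|B_u|=\big|(uv/m,0)+Z_u\big|,$$
where $Z$ is a planar Brownian bridge from $0$ to $0$ of length $m$. Let $\beta$ be its first coordinate.

Call $Z$ *tame* if $|Z_i|\le K\sqrt i$ and $|Z_u-Z_i|\le K$ for all integers $0\le i<m$ and all $u\in[i,i+1]$. The bridge has the law of $(B_u-\frac umB_m)$. So Gaussian tails and Lévy's maximal inequality give
$$\mathbb P(Z\text{ is not tame})\le4Le^{-K^2/8}\le L^{-2}.$$

(a) Put $v_0=\rho m+b$. The Gaussian tail gives
$$\mathbb P(|B_m|\ge v_0)\le e^{-\rho^2m/2-\rho b}.$$
If $v_0<m$, then $|b|>m/2$, and this bound already suffices.

Otherwise, condition on $|B_m|=v\ge v_0\ge m$. We use the inequality $\sqrt y\le s+(y-s^2)/(2s)$ with $y=|B_i|^2$ and $s=iv/m\ge i$. If $Z$ is tame, it gives
$$|B_i|\le s+\beta_i+\frac{|Z_i|^2}{2s}\le\frac{iv}m+\beta_i+\frac{K^2}2 .$$
Put $a'=a+K^2/2+K$ and $h=|v-\rho m|$. Tameness and the barrier together force $\beta_u\ge-a'-hu/m$ for all real $u\in[0,m]$. By (2), the conditional probability of the barrier event is at most
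$$2a'(a'+h)/m+L^{-2}.$$
Now $h\le|b|+(v-v_0)$. Given $|B_m|\ge v_0$, the overshoot $|B_m|-v_0$ exceeds $y\geq0$ with probability at most $e^{-yv_0/m}\le e^{-y}$, so its mean is at most 1. Integrating over $v$ proves (a).

(b) Take $m=n$. With probability at least $\frac12e^{-\rho^2n/2}$, we have $|B_n|\in[\rho n,\rho n+1]$. Condition on such a value. Then $|B_i|\ge\rho i+\beta_i$. If $Z$ is tame, then also $|B_i|-|B_{i-1}|\le3+K\le2K$. So $|B|$ is good whenever $Z$ is tame and $\beta\ge f-1$ on $[0,n]$.

We have $f(0)=f(n)=0$ and $\sigma^2:=\int_0^nf'(u)^2\,du\le\frac23$. Hence $\eta=\int_0^n f'\,d\beta$ is a centred Gaussian variable of variance $\sigma^2$. By (2), $\mathbb P(\beta\ge-1)=1-e^{-2/n}\ge1/n$. The Cameron–Martin formula now gives
$$\mathbb P(\beta\ge f-1)=\mathbb E\big[e^{-\eta-\sigma^2/2};\ \beta\ge-1\big]\ge e^{-K-1}\Big(\frac1n-\mathbb P(\eta>K)\Big)\ge\frac{e^{-K-1}}{2n}.$$
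The probability that $Z$ is not tame is at most $L^{-2}=o(e^{-K}/n)$. This proves (b). ∎

## 5. The upper bound

Let $n=n_0$, and define $t$ by
$$\sqrt{2\pi t}=2L-\tfrac12\log L+C_2\sqrt{\log L},$$
where $C_2$ is a large constant. Suppose that (3) holds and that $H_x>t$ for some $x\in F$. Then $R^x_i\ge\sqrt{\ell^x_t(i)}$ for all $i$.

The right side of (3) is always at most $2k+C_0\log L$. For $j=n$ we have $k<3$, so it is at most $(C_2-1)\sqrt{\log L}$ if $C_2$ is large enough. Therefore
$$R^x_i\ge2i-(C_0+1)\log L\quad(i=1,\dots,n),\qquad R^x_n\ge2n-\tfrac12\log L+\sqrt{\log L}.$$
This is an increasing event for the profile. By (P3), Lemma 4(a) with $\rho=2$, and a union bound over $F$,
$$\mathbb P(H^*_\varepsilon>t)\le\frac CL+Ce^{2L}\cdot\frac{(\log L)^2}{n}\,e^{-2n+\log L-2\sqrt{\log L}}\longrightarrow0 .$$

## 6. The lower bound

Now choose
$$n=\lfloor L-6K\rfloor,\qquad \frac{\rho^2}2=2-\frac{\log n}n .$$
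Then $\rho\in[\frac32,2]$ and $\rho n=2L-\frac12\log L+O(K)$. By convexity, $n^{m/n}\le1+m$ for $0\le m\le n$. Hence
$$n^{-1}e^{-\rho^2n/2}=e^{-2n},\qquad m^{-1}e^{-\rho^2m/2}\le2e^{-2m}\quad(1\le m\le n).\tag{4}$$

Let $F'=\{x\in F:|x-w|\ge r_n\}$, so that $|F'|\ge ce^{2L}$. For $x\in F'$, let $E_x$ be the event that $R^x$ is good. By (P1), $p=\mathbb P(E_x)$ does not depend on $x$. By Lemma 4(b) and (4),
$$p\ge ce^{-2n-K}.\tag{5}$$

**Lemma 5.** Let $x,y\in F'$ be distinct, and let $m$ be the integer with $2r_m\le|x-y|<2r_{m+1}$. If $m\ge n$, then $E_x$ and $E_y$ are independent. If $m<n$, then
$$\mathbb P(E_x\cap E_y)\le e^{9K-2n-2m-f(m)} .$$

*Proof.* Note that $m\ge1$, because $2e<6$. If $m\ge n$, the annuli $A(x;0,n)$ and $A(y;0,n)$ are disjoint. Independence then follows from (P1) and Lemma 1.

Suppose next that $m\le n-3$. Since $|x-y|\ge 2r_m$ and $|x-y|+r_m<(2e+1)r_m<r_{m+2}$, the three annuli
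$$A_1=A(x;0,m),\qquad A_2=A(y;0,m),\qquad A_3=A(x;m+2,n)$$
are pairwise disjoint. With $i$ ranging over integers, define
$$E'_x=\big\{R^x_i\ge\rho i-1\text{ for }i\le m;\ \ \Phi^{A_3}_i(R^x_m+4K)\ge\rho i-1\text{ for }m+2\le i\le n\big\},$$
$$E''_y=\big\{R^y_i\ge\rho i-1\text{ for }i\le m;\ \ R^y_m\ge\rho m+f(m)-1\big\}.$$
Clearly $E_y\subset E''_y$. On $E_x$ we have $R^x_{m+2}\le R^x_m+4K$, so $E_x\subset E'_x$ by (P2).

The event $E'_x$ depends only on $(\xi^{A_1},\xi^{A_3})$, and $E''_y$ depends only on $\xi^{A_2}$. By Lemma 1,
$$\mathbb P(E_x\cap E_y)\le\mathbb P(E'_x)\,\mathbb P(E''_y).$$

For the second factor, (P1), Lemma 4(a), (4) and $\rho\ge\frac32$ give
$$\mathbb P(E''_y)\le C\,(f(m)+\log L)^2\,e^{-2m-\rho f(m)}\le C(\log L)^2e^{-2m-f(m)}.\tag{6}$$

For the first factor, condition on $\xi^{A_1}$. By independence and (1), the process $u\mapsto\Phi^{A_3}_{m+2+u}(R^x_m+4K)$ has the law of $u\mapsto|(R^x_m+4K,0)+B'_u|$, where $B'$ is an independent copy of $B$. The triangle inequality gives
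$$|(R^x_m+4K,0)+B'_u|\le|(R^x_m,0)+B'_u|+4K .$$
By (P1) and the Markov property of $|B|$, the path $(R^x_u)_{u\le m}$ followed by $(|(R^x_m,0)+B'_u|)_{u\le n-m-2}$ is a copy of $|B|$ on $[0,n-2]$. Therefore
$$\mathbb P(E'_x)\le\mathbb P\big(|B_i|\ge\rho i-1-4K\text{ for }i\le n-2\big)\le C(\log L)^2e^{8K-2n}.\tag{7}$$
The last step uses Lemma 4(a) with $a=-b=1+4K$, together with (4). Multiplying (6) and (7) gives the claim, since $C(\log L)^4\le e^K$.

Finally, if $m\in\{n-2,n-1\}$, omit $A_3$ and the condition involving it. The first inequality in (7) then follows directly from (P1), and the rest is unchanged. ∎

**Existence of a good point.** Let $N=\sum_{x\in F'}\mathbf 1_{E_x}$. For given $x$ and $m$, at most $Ce^{2m}$ points $y\in F$ satisfy $|x-y|<2r_{m+1}$. Also $\sum_{m=1}^{n-1}e^{-f(m)}\le C$. So Lemma 5 yields
$$\operatorname{Var}N\le|F'|\,\big(p+Ce^{9K-2n}\big).$$
By Chebyshev's inequality, (5) and the choice of $n$,
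$$\mathbb P(N=0)\le\frac{p+Ce^{9K-2n}}{|F'|\,p^2}\le Ce^{11K-2(L-n)}\le Ce^{-K}\longrightarrow0 .$$

**A good point is hit late.** For $j=n$ we have $k\le6K+1$. So the right side of (3) is at most $C_3(\log L)^{3/4}$ for a constant $C_3$. Define $t$ by
$$\sqrt{2\pi t}=\rho n-2-C_3(\log L)^{3/4}.$$
With probability tending to 1, (3) holds at this $t$ and some $x\in F'$ has a good profile. For that $x$,
$$\sqrt{\ell^x_t(n)}\le\rho n-2<R^x_n=\sqrt{\ell^x_{H_x}(n)} .$$
Local time is nondecreasing in time, so $H_x>t$. Hence, with probability tending to 1,
$$\sqrt{2\pi H^*_\varepsilon}\ge2L-\tfrac12\log L-C(\log L)^{3/4}.$$
Together with Section 5, this proves the theorem. ∎
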